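\documentstyle[aps,prl]{revtex}
\begin{document}

\title{Origin and anisotropy of the nanoscale structural correlations in Nd$_{0.5}$Sr$_{0.5}$MnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We analyze the anisotropic diffuse x-ray peaks of Nd$_{0.5}$Sr$_{0.5}$MnO$_3$ at the reduced wavevector (0, 0, 1), which have been taken as evidence for nanoscale layered orbital order. We show that any layered $e_g$ modulation with this wavevector moves the ions only along the $c$ axis. To first order in the displacements, its (3, 3, 1) peak is then weaker than the stronger of its (1, 1, 5) and (1, 1, 7) peaks, whatever the amplitudes and domain shapes. In the published data the first peak is intense and the other two are missing, so layered order is not the origin of the scattering. Octahedral tilts of {\it Pbnm} symmetry give the observed pattern. For an anharmonic model of these tilts coupled to the orbitals, we prove a two-sided bound on the ratio of the peak widths. It holds throughout the disordered phase and is independent of the orbital polarization. We also prove that the orbital correlations which grow in proportion to the peaks are staggered within the planes.
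\end{abstract}

Nanoscale regions with charge or orbital order are widely thought to control the resistivity of the doped manganites \cite{Review}. Much of the evidence for them comes from broad peaks in diffuse x-ray and neutron scattering \cite{Polarons}. Nonresonant scattering, however, mainly records the positions of the ions, and the soft rotations of the MnO$_6$ octahedra can produce broad peaks as well. It is therefore important to know which peaks carry information about the orbitals.

In Nd$_{0.5}$Sr$_{0.5}$MnO$_3$, Kiryukhin {\it et al.} \cite{K} discovered intense diffuse peaks at the reduced wavevector (0, 0, 1), both above and below the Curie temperature $T_c$. The correlation length was about three times longer in the $ab$ plane than along $c$ at all temperatures. They offered two explanations and left the choice open. In the first, the peaks come directly from domains with layered $d_{x^2-y^2}$ order and A-type antiferromagnetism. In the second, they come from {\it Pbnm}-like domains in the {\it Ibmm} lattice, and the anisotropy is indirect evidence of layered order. Later studies of this compound dealt with CE-type correlations, which appear at other wavevectors \cite{Later}. To our knowledge, the question has not been resolved.

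Several ingredients of an answer are known. The symmetry relations between tilts and Jahn-Teller distortions have been classified \cite{Carpenter}, and mode symmetry is known to impose extinctions on scattering \cite{Rules}. Corner sharing produces planar tilt correlations in perovskites with no orbital degeneracy \cite{Rods}, and two tilts together drive an antipolar motion of the A cations \cite{Trilinear}. These results do not say how much of the observed intensity can be orbital. Nor do they fix the ratio of the correlation lengths, which depends on the anharmonicity \cite{MW}.

In this paper, we derive an upper limit on the intensity that layered orbital order can contribute to the (3, 3, 1) peak. Together with the published observations, it excludes the first explanation. We then prove bounds on the anisotropy of the tilt correlations, and show that the second explanation does not imply layered order. Finally, we identify the orbital correlations that do accompany the tilts. No new measurements are reported.

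We use the {\it Ibmm} setting of Ref.~\cite{K}, with the origin on a Mn ion. The sites are
\begin{eqnarray*}
{\rm Mn:}&& (0,0,0),\ (0,0,1/2),\\
{\rm A=(Nd,Sr):}&& \pm(1/2+x_A,\,0,\,1/4),\\
{\rm O1:}&& \pm(x_1,\,0,\,1/4),\\
{\rm O2:}&& \pm(1/4,\,1/4,\,z_2),\ \pm(1/4,\,-1/4,\,z_2),
\end{eqnarray*}
and their translates by $t=(1/2,1/2,1/2)$. The bond lengths and angles measured at 300 K \cite{Structure} give $x_1=0.052$ and $z_2=0.026$. The small offset $x_A$ is neglected in numerical values.

The crystal of Ref.~\cite{K} was twinned. A point $(H,K,0)$ of its intensity map is also the point $(h,h,l)$ of two other twins, with $2h=H\mp K$ and $l=H\pm K$. Peaks were seen at (3, 3, 1), (3, 3, 3), and (2, 2, 5). A footnote records that peaks were absent at (3.5, 1.5, 0) and (4.5, 2.5, 0), and suggests transverse displacements as a possible reason. These two points are (1, 1, 5) and (1, 1, 7); see Table~\ref{tab}.

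We first separate the intensity by symmetry. Modulo translations of the orthorhombic cell, the space group is generated by four commuting operations of order two. They are $t$, the inversion $\iota$ at the origin, the mirror $m_y$ at $y=0$, and the mirror $m_z$ at $z=1/4$. At integer $(h,k,l)$ with $h+k+l$ odd, the scattering amplitude $F$ of any configuration is unchanged by cell translations and is odd under $t$. It is thus a sum of eight parts $F_\Gamma$, labeled by their parities $\Gamma=(\iota,m_y,m_z)$. The ensemble of configurations, including the Nd/Sr disorder, has {\it Ibmm} symmetry. Parts with different parities are therefore uncorrelated, and
\begin{equation}
I(hkl)=\sum_\Gamma I_\Gamma(hkl),\qquad I_\Gamma=\langle |F_\Gamma|^2\rangle .
\label{channels}
\end{equation}
This is exact for any anharmonicity and any distribution of domain sizes and shapes.

The real part of the $e_g$ density matrix on a Mn ion is specified by the charge and two pseudospin components. We take $\tau^z=+1$ for $d_{x^2-y^2}$ and $\tau^z=-1$ for $d_{3z^2-r^2}$. The component $\tau^x$ distinguishes the two Mn--O axes in the plane. A domain with uniform $\tau^z$ and A-type spin order is invariant under $t$ combined with time reversal, so it has no lattice modulation at (0, 0, 1).

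A layered orbital pattern has weight at this wavevector only through the sums $X=\sum_r(-1)^{n(r)}O_r$. Here $n(r)$ numbers the MnO$_2$ layers, and $O$ is the charge, $\tau^z$, or $\tau^x$. In the ferromagnet, $O$ may also be the spin component along the magnetization. Each such $X$ is even under $\iota$ and odd under $m_z$, so it belongs to one of the channels $(+,\pm,-)$. Let $I_{\rm lay}=I_++I_-$ be the intensity in these two channels. By the Schwarz inequality, $|\langle FX^*\rangle|^2\le I_{\rm lay}\langle|X|^2\rangle$. Thus $I_{\rm lay}$ is the most that can be attributed to layered order.

{\it In both layered channels, every displacement is parallel to $c$.} The Mn ions lie on inversion centers and cannot move in an inversion-even mode. The A and O1 ions lie on the mirror $m_z$, and a mode odd under this mirror moves them only along its normal. The O2 ions lie on the twofold axis $t\iota m_z$, which takes $(x,y,z)$ to $(1/2-x,1/2-y,z)$. The parity under this rotation is $(-1)(+1)(-1)=+1$, so they move only along the axis. The rule takes full account of the static tilts of the {\it Ibmm} structure.

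We now evaluate $I_{\rm lay}$ for $h$, $k$, $l$ all odd. As usual, we treat the ions as rigid and work to first order in the displacements, with Debye-Waller factors included in the form factors $f$. A pair of ions at $\pm{\bf r}$, displaced by $\pm w$ along $c$, contributes $-2fQ_zw\sin({\bf Q\cdot r})$ to $F$. For A and O1 the sines are $-s_l\cos2\pi hx_A$ and $s_l\cos2\pi hx_1$, where $s_l=\sin(\pi l/2)$. These ions lie on $m_y$, so they move only in the channel even under $m_y$. For the two O2 pairs the sines are $(-1)^{(h\pm k)/2}\sin2\pi lz_2$. They have opposite signs, so the O2 terms cancel in the even channel and add in the odd one. Omitting a common constant,
\begin{eqnarray}
I_+&=&l^2\,|\tilde f|^2\,\langle|w_A-\rho\,w_1|^2\rangle,\nonumber\\
I_-&=&4l^2\,|f_O|^2\sin^2(2\pi lz_2)\,\langle w_2^2\rangle,
\label{lay}
\end{eqnarray}
where $\tilde f=f_A\cos2\pi hx_A$ and $\rho=f_O\cos(2\pi hx_1)/\tilde f$. The same fluctuating amplitudes $w_A$, $w_1$, $w_2$ enter every reflection.

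Table~\ref{tab} shows that the missing peaks would be 28 to 93 times {\it stronger} than (3, 3, 1) if only A or only O1 moved. The two terms in $I_+$ might cancel at the missing peaks, however, and we must allow for this. Put $\mu=(\rho_{117}-\rho_{331})/(\rho_{115}-\rho_{117})$. In every configuration,
\[
w_A-\rho_{331}w_1=(1+\mu)(w_A-\rho_{117}w_1)-\mu\,(w_A-\rho_{115}w_1).
\]
The triangle inequality for root-mean-square values then gives
\[
\sqrt{I_+(331)}\le p_5\sqrt{I_+(115)}+p_7\sqrt{I_+(117)},
\]
with $p_5=|\mu\tilde f_{331}/5\tilde f_{115}|$ and $p_7=|(1+\mu)\tilde f_{331}/7\tilde f_{117}|$. From Table~\ref{tab}, $\mu=1.69$, $p_5=0.32$, and $p_7=0.43$ \cite{Robust}. Equation (\ref{lay}) gives $\sqrt{I_-(331)}=0.04\sqrt{I_-(115)}$, so $I_-$ obeys the same inequality. We apply the triangle inequality once more, to the vectors $(\sqrt{I_+},\sqrt{I_-})$, and use $I_{\rm lay}\le I$. The result is
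\begin{equation}
\sqrt{I_{\rm lay}(331)}\le0.32\sqrt{I(115)}+0.43\sqrt{I(117)}.
\label{bound}
\end{equation}
Nothing was assumed about the covariance of the $w$'s. The bound therefore also applies to the peaks alone, when the smooth background comes from independent fluctuations.

The missing peaks belong to a different twin than (3, 3, 1). Let $v$ be the volume of the (3, 3, 1) twin divided by that of the other. Let $R$ be the measured intensity of the stronger missing peak divided by that of (3, 3, 1). Then
\begin{equation}
I_{\rm lay}(331)/I(331)\le0.56\,vR .
\label{fraction}
\end{equation}
The peaks at (4.5, $\pm$0.5, 0) are the (2, 2, 5) reflections of just these two twins. Both are reported to be intense, so $v$ is of order one. Reference \cite{K} quotes no value for $R$, but a purely layered origin requires $vR\ge1.8$. For equal twins, one of the missing peaks would have to be brighter than the peak that was seen. We conclude that layered orbital order does not explain this family of peaks \cite{Window}.

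The {\it Pbnm} distortion lies in the channel $(+,-,+)$. It contains the in-phase rotation of the octahedra about $c$, and it moves the A ions along $b$. The A ions dominate the x-ray scattering and give an amplitude proportional to $kf_A$. As Table~\ref{tab} shows, the three observed peaks are then strong, and the two missing ones are about ten times weaker than (3, 3, 1). The $(hhl)$ data alone do not exclude every other channel; motion along $a$, for example, gives the same pattern. We adopt {\it Pbnm} because it is the structure found at lower Sr content \cite{K}.

We turn to the anisotropy. Place the Mn ions on a cubic lattice of unit spacing, and rotate octahedron $r=(x,y,z)$ about $c$ by the angle $\epsilon_r\phi_r$, with $\epsilon_r=(-1)^{x+y}$. Displace the A ion $s$ along $b$ by $\pm u_s$, with the sign alternating between AO planes. Uniform $\phi$ and $u$ then describe the {\it Pbnm} structure. We take
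\begin{eqnarray}
H&=&\sum_r\left[U(\phi_r^2)-\Delta\tau^z_r-\eta\,\epsilon_r\phi_r\tau^x_r\right]
+\sum_s\left[{\kappa\over2}u_s^2-g\,u_s\Phi_s\right]\nonumber\\
&&+{K\over2}\sum_{\langle rr'\rangle\perp c}(\phi_r-\phi_{r'})^2
+{K_c\over2}\sum_{\langle rr'\rangle\parallel c}(\phi_r-\phi_{r'})^2 .
\label{model}
\end{eqnarray}
Here $\Phi_s$ is the mean of $\phi$ over the eight octahedra around $s$. The lattice variables are classical, and the $\tau$'s are Pauli matrices. The function $U$ is any convex polynomial of degree at least two in $\phi^2$, so single and double wells are both allowed. We assume $\kappa,K,g>0$ and $K_c,\eta\ge0$. The field $\Delta$ sets the layered orbital polarization and is arbitrary.

The couplings $g$ and $\eta$ are permitted by the static tilt about $b$. The stiffness $K$ has a purely geometric origin. Two neighbors in a plane share an oxygen ion, and they pull it to different positions unless $\phi_r=\phi_{r'}$. The oxygen shared along $c$ lies almost on the rotation axis and transmits no comparable force \cite{Rods}. One therefore expects $K$ to be much the largest intersite term, in any orbital state.

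Let $G(r)=\langle\phi_0\phi_r\rangle$ in an infinite-volume limit of periodic boxes, let $S({\bf q})$ be its Fourier transform, and put $\beta=1/k_BT$. We consider the disordered phase, where $\chi=S(0)$ is finite. At fixed $\phi$, each $u_s$ equals $g\Phi_s/\kappa$ plus independent Gaussian noise. The A-site scattering at a distance ${\bf q}$ from a superlattice point is thus proportional to
\[
{1\over\beta\kappa}+{g^2\over\kappa^2}\,S({\bf q})\prod_{\alpha=x,y,z}\cos^2{q_\alpha\over2},
\]
and the measured profile determines $S$. Write $\hat q=2\sin(q/2)$. Along a cubic axis $\alpha$, suppose that $S$ falls to $\chi/2$ at $\hat q=1/\xi_\alpha$. For a narrow peak, $\xi_\alpha$ is the usual inverse half-width. The in-plane axes are the $(hh0)$ and $(h\bar h0)$ scan directions of Ref.~\cite{K}. Define
\[
J_{ab}=K+{g^2\over4\kappa},\qquad J_c=K_c+{g^2\over4\kappa},\qquad
\theta(\xi)=1-e^{-4\,{\rm arsinh}(1/2\xi)} .
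\]
{\it For all $\beta$, $U$, $\Delta$, and $\eta$ in the disordered phase,}
\begin{equation}
\xi_\alpha^2\,\theta(\xi_\alpha)\le\beta J_\alpha\chi\le\xi_\alpha^2 .
\label{width}
\end{equation}
{\it Dividing the bounds for the two directions gives}
\begin{equation}
{J_{ab}\over J_c}\,\theta(\xi_c)\le\left({\xi_{ab}\over\xi_c}\right)^2\le{J_{ab}\over J_c}\,{1\over\theta(\xi_{ab})} .
\label{ratio}
\end{equation}

To prove Eq.~(\ref{width}), we integrate out $u$ and trace over the orbitals. The first step adds $-(g^2/2\kappa)\sum_s\Phi_s^2$ to the energy. The second gives a factor $2\cosh\beta E_r$ on each site, with $E_r=(\Delta^2+\eta^2\phi_r^2)^{1/2}$. The remaining weight is $e^{-A}$, where
\[
A=\sum_rW(\phi_r^2)-{\beta\over2}\sum_{r\ne r'}J_{rr'}\phi_r\phi_{r'},\qquad J_{rr'}\ge0 .
\]
The function $W$ is convex, because $\ln\cosh\sqrt y=\sum_{n\ge0}\ln[1+y/\pi^2(n+1/2)^2]$ is concave in $y$. Along any cubic axis, only adjacent planes interact. Their coupling matrix $M$ has the Fourier transform $K_\alpha+(g^2/4\kappa)\cos^2(p_1/2)\cos^2(p_2/2)\ge0$, with $K_\alpha=K$ or $K_c$. Its value at ${\bf p}=0$ is $J_\alpha$, which we now write as $J$.

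We use four standard properties of such a system \cite{BFS,RP}. All moments are finite.

(i) $G\ge0$, also at fixed values of all the $|\phi_r|$. Increasing functions of $|\phi_r|$ and of $|\phi_{r'}|$ are positively correlated.

(ii) The Lebowitz inequality holds: $\langle\phi_0^2\phi_r^2\rangle-\langle\phi_0^2\rangle^2\le2G(r)^2$.

(iii) The Simon inequality holds: if a finite set $B$ contains $0$ but not $r$, then $G(r)\le\beta\sum_{j\in B,\,j'\notin B}G(j)J_{jj'}G(r-j')$.

(iv) Since $M\ge0$, the state is reflection positive. There is a self-adjoint transfer operator $0\le P\le1$ such that $\langle Y_0Z_n\rangle=(Y,P^{|n|}Z)$ for observables of single planes a distance $n$ apart.

We begin with the upper bound. Let $e$ be a vector of finite support in a plane, and put $Z_n=\sum_j(Me)_j\phi_{n,j}$. The derivative of $A$ along $e$ in plane 0 is $Y_0-\beta(Z_1+Z_{-1})$, where $Y_0$ depends on plane 0 only. Let $\sigma_e$ and $\nu$ be the spectral measures of $P$ for the pairs $(Z,Z)$ and $(Y,Z)$. Integration by parts against $Z_n$ gives
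\[
\delta_{n0}\,e\cdot Me=\int\lambda^{|n|}d\nu-\beta\int\left(\lambda^{|n-1|}+\lambda^{|n+1|}\right)d\sigma_e .
\]
A measure on $[0,1]$ is fixed by its moments, so the equations with $n\ge1$ imply $\lambda\,d\nu=\beta(1+\lambda^2)\,d\sigma_e$. Hence $\sigma_e$ has no weight at $\lambda=0$, and by the Schwarz inequality neither has $\nu$. The $n=0$ equation becomes the sum rule
\[
\beta\int(\lambda^{-1}-\lambda)\,d\sigma_e=e\cdot Me .
\]

Now let $e$ be constant and normalized on a growing square, and let $C_n$ be the sum of $G$ over plane $n$. Then $e\cdot Me\to J$ and $\langle Z_0Z_n\rangle\to J^2C_n$. Thus $\sigma_e$ converges weakly to $J^2\sigma$, where $C_n=\int\lambda^{|n|}d\sigma$. The integrand of the sum rule is nonnegative and lower semicontinuous, so the measure $dm=(\lambda^{-1}-\lambda)\,d\sigma$ has total weight at most $1/\beta J$. Summing over $n$ gives the profile along the axis,
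\begin{equation}
S(q)=\int{dm\over y+\hat q^2},\qquad y={(1-\lambda)^2\over\lambda} .
\label{spectral}
\end{equation}
Both $1/y$ and $1/(y+\hat q^2)$ decrease with $y$. Chebyshev's integral inequality therefore yields
\[
\chi-S=\hat q^2\int{dm\over y(y+\hat q^2)}\ge\beta J\hat q^2\chi S .
\]
At $S=\chi/2$ this reads $\beta J\chi\le\xi^2$.

For the lower bound, let $B$ in (iii) be a box that grows to fill the half-space ending at plane $n\ge0$. Sum $r$ over the plane $n+n'+1$, with $n'\ge0$. The distant faces of the box drop out because $G$ is summable, and we obtain $C_{n+n'+1}\le\beta JC_nC_{n'}$. The sequence $h_n=\beta JC_{n-1}$ is thus submultiplicative, so $h_n^{1/n}$ is never smaller than its limit. This limit is the top $\Lambda$ of the support of $\sigma$. Hence $\beta JC_n\ge\Lambda^{n+1}$, and
\[
\beta J\chi\ge\Lambda(1+\Lambda)/(1-\Lambda).
\]
Let $\Lambda_0=e^{-2\,{\rm arsinh}(1/2\xi)}$, so that $(1-\Lambda_0)^2/\Lambda_0=\xi^{-2}$. If $\Lambda<\Lambda_0$, every $y$ in Eq.~(\ref{spectral}) would exceed $\xi^{-2}$. We would then have $S>\chi/2$ at $\hat q=1/\xi$, contrary to the definition of $\xi$. So $\Lambda\ge\Lambda_0$, and $\beta J\chi\ge\xi^2(1-\Lambda_0^2)=\xi^2\theta(\xi)$. This completes the proof \cite{Credit}.

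In the harmonic limit, $1/S=1/\chi+\beta J\hat q^2$ along each axis, and the upper bound in Eq.~(\ref{width}) is attained. The choice $J_{ab}=9J_c$ then gives the observed ratio of three, however the on-site stiffness changes with temperature. Equation (\ref{ratio}) limits what anharmonicity and the orbitals can do to this ratio. For $\xi=1$, 2, and 3 lattice spacings, $\theta=0.85$, 0.63, and 0.485. Thus $J_{ab}\ge19J_c$ forces $\xi_{ab}>3\xi_c$ whenever $\xi_c$ is at most three layers, for every $\Delta$.

Moreover, the weight $e^{-A}$ depends on $\Delta$ only through $\Delta^2$. Crystals polarized toward $d_{x^2-y^2}$ and toward $d_{3z^2-r^2}$ give identical peaks in this model. At $\Delta=0$ there is no layered polarization, and Eq.~(\ref{ratio}) still holds. The anisotropy is therefore not by itself evidence of layered orbital order.

The tilts do carry orbital correlations of another kind. At fixed $\phi$ the orbitals are independent, with
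\[
\langle\tau^z_r\rangle=D(\phi_r^2)=\Delta\,{\tanh\beta E_r\over E_r},\qquad
\epsilon_r\langle\tau_r^x\rangle=\psi(\phi_r)=\eta\phi_r\,{\tanh\beta E_r\over E_r} .
\]
Let $S_x=\sum_r\epsilon_r\langle\tau^x_0\tau^x_r\rangle$ be the structure factor of the in-plane checkerboard pattern known from LaMnO$_3$. Put $\gamma=\langle\psi'\rangle$, which is positive for $\eta>0$, and $L=|\Delta|\eta^2\beta^3/3$. We find
\begin{eqnarray}
&\gamma^2\chi\le S_x\le1+\beta^2\eta^2\chi,&\label{stag}\\
&0\le\langle\tau^z_0\tau^z_r\rangle-\langle\tau^z\rangle^2\le2L^2G(r)^2\qquad(r\ne0).&\label{layer}
\end{eqnarray}
The staggered orbital correlations thus grow in proportion to the diffuse peak. The layered ones decay at least twice as fast as the tilt correlations.

The upper bound in Eq.~(\ref{stag}) follows from (i) and $|\psi|\le\beta\eta|\phi|$. For the lower bound, note that
\[
\psi'/\eta={\Delta^2\over E^2}\,{\tanh\beta E\over E}+\left(1-{\Delta^2\over E^2}\right){\beta\over\cosh^2\beta E} .
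\]
This is a weighted mean of two decreasing functions of $E$, and the weight of the larger one also decreases. So $\psi'$ decreases with $|\phi|$. The random-walk representation \cite{BFS} states that, in a finite box, $\langle\phi_0\psi(\phi_r)\rangle=\int d\pi(\omega)\langle\psi'(\phi_r)\rangle_\omega$. Here $\pi$ is a positive measure of total weight $G(r)$, and $\langle\cdot\rangle_\omega$ has $W(\phi_j^2)$ replaced by $W(\phi_j^2+\omega_j)$, with $\omega_j\ge0$. Because $W'$ increases, (i) shows that $\langle\psi'\rangle_\omega$ increases with each $\omega_j$. Hence $\langle\phi_0\psi(\phi_r)\rangle\ge\gamma G(r)$. Summing over $r$ and using the Schwarz inequality gives $\sum_r\langle\psi(\phi_0)\psi(\phi_r)\rangle\ge\gamma^2\chi$. The quantity $S_x$ exceeds this sum by $1-\langle\psi^2\rangle\ge0$.

To obtain Eq.~(\ref{layer}), note that $D$ is monotonic in $\phi^2$ and that $|D'|\le L$. Both facts follow from the partial-fraction series of $\tanh$. Property (i) then gives the lower bound. Next apply (i) to the increasing functions $L\phi^2+D$ on one site and $L\phi^2-D$ on the other, exchange the sites, and add. This shows that the covariance of $D$ is at most $L^2$ times that of $\phi^2$, and (ii) gives the upper bound.

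Finally, we comment on the limits of these results and on how to test them. Equation (\ref{bound}) concerns displacive scattering and leaves out the weak scattering by the $e_g$ charge cloud itself. The model omits itinerant carriers and quenched disorder. It does not describe the empirical line shape or the collapse of the peaks on charge ordering, and we have not calculated $J_{ab}/J_c$ for the real material. Equation (\ref{ratio}) also weakens near a critical point, where $\theta\to0$.

We do not claim that layered orbital correlations are absent from this compound. The two-dimensional spin fluctuations \cite{Kawano} are separate evidence for them. Regions of uniform $\tau^z$ would, however, scatter around the allowed Bragg peaks. That scattering shows an anomaly at $T_c$, whereas the (3, 3, 3) peak does not \cite{K}, which is consistent with our assignment. A direct test is a scan through $(0,0,l)$ with $l$ odd. There $F$ is even under $m_y$, so the {\it Pbnm} channel vanishes to all orders in the displacements. An alternation of $\tau^z$ is allowed, with an amplitude proportional to $l$. Twinning between $a$ and $b$ does not affect this test.

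In summary, a layered $e_g$ modulation in Nd$_{0.5}$Sr$_{0.5}$MnO$_3$ is purely longitudinal, and the two peaks missing from the published data exclude it as the origin of the (0, 0, 1) correlations. Fluctuating {\it Pbnm} tilts give the observed pattern of intensities. In an anharmonic model of these tilts, the anisotropy is bounded above and below by a ratio of lattice stiffnesses and known functions of the widths, for any orbital polarization. The nanoscale orbital correlations tied to the peaks in this model are staggered within the planes.

\begin{table}
\caption{Superlattice points in the map of Ref.~\protect\cite{K}. The form factors are neutral-atom values \protect\cite{Tables}, with $f_A$ the mean of Nd and Sr. The last three columns are calculated intensities relative to (3, 3, 1), with only the named ion moving.}
\label{tab}
\begin{tabular}{cccccccccc}
$hkl$ & Map point & Seen & $\sin\vartheta/\lambda$ (\AA$^{-1}$) & $f_A$ & $f_O$ & $\rho$ & Layered, O1 & Layered, A & {\it Pbnm}, A\\
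\hline
331 & (3.5, 2.5, 0) & yes & 0.395 & 29.9 & 3.05 & 0.0568 & 1 & 1 & 1\\
333 & (4.5, 1.5, 0) & yes & 0.436 & 28.3 & 2.72 & 0.0535 & 7.2 & 8.1 & 0.90\\
225 & (4.5, $\pm$0.5, 0) & yes & 0.418 & 29.0 & 2.86 & -- & 45 & 24 & 0.42\\
115 & (3.5, 1.5, 0) & no & 0.353 & 31.6 & 3.46 & 0.1037 & 93 & 28 & 0.12\\
117 & (4.5, 2.5, 0) & no & 0.477 & 27.0 & 2.46 & 0.0863 & 92 & 40 & 0.09\\
\end{tabular}
\end{table}

\begin{references}
\bibitem{Robust} These values neglect anomalous dispersion and take equal Debye-Waller factors. They give $p_5+p_7=0.75$. Adding $-3+6i$ to $f_A$ changes the sum to 0.77. Giving O1 an extra mean-square displacement of 0.015 \AA$^2$ changes it to 0.43 if the excess is isotropic, and to 0.91 if it lies in the $ab$ plane.
\bibitem{Window} The corresponding limit for (3, 3, 3) is weaker. For a single displacement pattern in the even channel, Eq.~(\ref{lay}) makes (3, 3, 3) brighter than both missing peaks only if $0.086<w_A/w_1<0.113$. Equation (\ref{bound}) still holds in this window, so (3, 3, 1) remains unexplained.
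\end{references}

\end{document}
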